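\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{parskip}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dia}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[Congruences for MacMahon products]{On the Ramanujan-type congruences of MacMahon products with even exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Ono, the partition function has congruences of Ramanujan type modulo every prime $\ell\ge5$. We show that the non-modular products $\prod(1-q^n)^{-n^k}$, with $k\ge2$ even, behave in the opposite way. All their congruences modulo primes follow from finitely many, and their coefficients take both parities infinitely often in every arithmetic progression. For $k=2$ we determine all congruences, for every modulus and every progression. There are exactly two maximal ones, both modulo $7$.
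\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Ramanujan discovered that the partition function $p(n)$ is divisible by $5$, $7$ and $11$ along the progressions $5n+4$, $7n+5$ and $11n+6$. More generally, a sequence $a(n)$ is said to have a \textit{congruence of Ramanujan type} if
\[ a(Mn+B)\equiv 0\pmod m\qquad\text{for all } n\ge0. \]
For a given generating function one would like to know whether such congruences exist, and whether they can all be listed.

Much is known when the generating function is modular. Ono \cite{ono} and Ahlgren \cite{ahlgren} proved that $p(n)$ has infinitely many congruences modulo every $m$ prime to $6$. Existence theorems of this kind were then obtained by Treneer \cite{treneer} for weakly holomorphic modular forms and by Bringmann--Ono \cite{bo} for the rank generating functions. In the other direction, Ahlgren--Boylan \cite{ab}, building on Kiming--Olsson \cite{ko}, showed that Ramanujan's examples are the only ones for $p(n)$ in which $M=m$ is prime. Radu \cite{radu} proved Subbarao's conjecture that $p(n)$ takes both parities infinitely often in every progression, and Ahlgren--Kim \cite{ak} excluded congruences modulo $3$ for the mock theta functions $f$ and $\omega$.

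All of this work depends on a modular transformation law. Among the simplest Euler products which have no such law are the \textit{MacMahon products}
\[ F_k(q):=\prod_{n=1}^\infty\frac1{(1-q^n)^{n^k}}=\sum_{n=0}^\infty a_k(n)q^n\qquad(k\ge1). \]
Here $a_k(n)$ counts the partitions of $n$ in which a part $j$ comes in $j^k$ colors. The series $F_1$ is MacMahon's generating function for plane partitions, and
\[ F_2(q)=1+q+5q^2+14q^3+40q^4+101q^5+266q^6+\cdots \]
counts the states of a free conformal scalar field on the three-sphere \cite{cardy}. The size of $a_k(n)$ is given by a theorem of Meinardus \cite{meinardus}, and inequalities between these numbers were studied by Heim--Neuhauser \cite{hn}. As far as we know, there is no $k\ge1$ for which the congruences have been classified, or for which the analogue of Subbarao's conjecture has been proved.

We have two aims. The first is a complete classification for $k=2$.

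\begin{theorem}\label{thm_two}
Let $m\ge2$, $M\ge1$ and $B\ge0$. The following are equivalent.
\begin{enumerate}
\item We have $a_2(Mn+B)\equiv0\pmod m$ for all $n\ge0$.
\item The sequence $a_2(Mn+B)$ is eventually periodic modulo $m$.
\item We have $m=7$, $7\mid M$, and $B\equiv3$ or $6\pmod 7$.
\end{enumerate}
\end{theorem}

The second is a finiteness theorem for all even exponents.

\begin{theorem}\label{thm_general}
Let $k\ge2$ be even and let $\ell$ be prime. Suppose that the sequence $a_k(Mn+B)$ is eventually periodic modulo $\ell$. Then the following hold.
\begin{enumerate}
\item If $e$ is the largest power of $\ell$ dividing $\gcd(M,\ell k)$, then $a_k(n)\equiv0\pmod\ell$ for all $n\equiv B\pmod e$.
\item The number $\ell-1$ does not divide $k+2$. In particular $\ell\ge5$.
\item The prime $\ell$ is bounded by a computable constant depending only on $k$.
\end{enumerate}
\end{theorem}

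Thus all congruences of $a_k$ modulo primes follow from finitely many, and the analogue of Subbarao's conjecture is true for every even $k$. Congruences do occur for some $k>2$. If $\ell\in\{5,7,11\}$ and $\ell-1$ divides $k$, then modulo $\ell$ the series $F_k$ is $\sum p(n)q^n$ times a series in $q^\ell$, so it inherits Ramanujan's congruence.

The proofs use the fact that for even $k$ the logarithmic derivative of $F_k$ is, up to a constant, an Eisenstein series of weight $k+2$. This allows us to apply Katz's diamond operators. For a modular form, such symmetries move a congruence around a square class, as in Radu's work. Here they also raise $F_k$ to an $\ell$-adic power, and this additional movement forces $M$ to be small. Large primes are then excluded by comparing pole orders at a supersingular point, in the spirit of the filtration arguments of \cite{ko} and \cite{ab}. For odd $k$ the logarithmic derivative is not modular and the method does not apply. In particular, we do not settle the case of plane partitions.

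\section{Basic facts about divided congruences}

Fix a prime $\ell$ and an integer $N\ge1$ prime to $\ell$. Put $W:=\Z_\ell[\mu_N]$ and $\F:=W/\ell W$. We write $v$ for the $\ell$-adic valuation, $\theta:=q\frac{d}{dq}$, and $E_j$ for the Eisenstein series of level one with constant term $1$.

We consider quasimodular forms on $\Gamma_1(N^2)$ with coefficients in $W[1/\ell]$. These are the polynomials in $E_2$ whose coefficients are modular forms, and we identify them with their $q$-expansions. They form a ring graded by the weight, and $\theta$ raises the weight by $2$. Let $D$ be the ring of all finite sums $f=\sum f_j$, with $f_j$ of weight $j$, such that $f\in W[[q]]$. The individual $f_j$ need not be integral.

\begin{theorem}[\cite{katz1}; \cite{katz2}, Chapter V]\label{thm_katz}
If $f=\sum f_j\in D$ and $t\in\Z_\ell^\times$, then $\dia t f:=\sum t^jf_j$ lies in $D$.
\end{theorem}

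To see this in Katz's language, recall that his ring of generalized $\ell$-adic modular functions embeds by $q$-expansion with torsion-free cokernel. It contains the integral modular forms and $E_2$, hence all of $D$, and $\Z_\ell^\times$ acts on it, acting on these generators through their weights.

The \textit{diamond operators} $\dia t$ are ring automorphisms of $D$ and preserve $\ell^rD=D\cap\ell^rW[[q]]$. They therefore act on $D/\ell D\subset\F[[q]]$ and on its field of fractions $K\subset\F((q))$. Each element of $K$ is fixed by all $t$ sufficiently close to $1$.

For $\ell\ge5$ we also need the structure of modular forms of level one modulo $\ell$. Regard $R:=\F_\ell[E_4,E_6]$ as a graded polynomial ring in two variables.

\begin{theorem}[\cite{sd}]\label{thm_sd}
The kernel of the $q$-expansion map $R\to\F_\ell[[q]]$ is generated by $E_{\ell-1}-1$. The element $E_{\ell-1}$ of $R$ is squarefree and prime to $E_{\ell+1}$, and $E_{\ell+1}$ has the same $q$-expansion modulo $\ell$ as $E_2$.
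\end{theorem}

Let $\pi$ be an irreducible factor of $E_{\ell-1}$ in $R$. For an expression $f=gE_2^j$ of total weight $\kappa$, with $g\in R$ homogeneous, put
\[ \delta(f):=\ord_\pi(g)-j-\frac{\kappa}{\ell-1}+\ell+1 , \]
with $\delta(f)=\infty$ if $g=0$.

\begin{lem}\label{lem_order}
Suppose that $f_0,\dots,f_r$ are such expressions, that their $q$-expansions have sum zero, and that $\delta(f_0)<\infty$. Then $\delta(f_i)\le\delta(f_0)$ for some $i\ge1$ such that $f_i$ and $f_0$ have the same weight modulo $\ell-1$.
\end{lem}
\begin{proof}
Replace $E_2$ by $E_{\ell+1}/E_{\ell-1}$, and let $\kappa_i$ be the weight of $f_i$. The kernel in Theorem \ref{thm_sd} is homogeneous for the grading modulo $\ell-1$, and it contains no nonzero element of a single weight. Hence
\[ \sum_{\kappa_i\equiv\kappa_0\ (\ell-1)} f_i\,E_{\ell-1}^{(\kappa_0-\kappa_i)/(\ell-1)}=0 \]
in the field of fractions of $R$. The order at $\pi$ of the $i$-th term is $\delta(f_i)$ plus a constant independent of $i$.
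\end{proof}

Finally, put $c:=E_2/12$ and $(x)_n:=x(x+1)\cdots(x+n-1)$. If $G$ is a modular form of level one and weight $w$, there are modular forms $G_0=G,G_1,G_2,\dots$, with $G_j$ of weight $w+2j$, such that
\begin{equation}\label{eq_serre}
\theta^nG=\sum_{j=0}^n\binom nj(w+j)_{n-j}\,c^{n-j}G_j\qquad(n\ge0);
\end{equation}
see \cite{zagier}, Section 5.2. For $\ell\ge5$ they are $\ell$-integral if $G$ is.

\section{The products $F_k$}

In this section we prove Theorem \ref{thm_general}. Let $k\ge2$ be even, and write $F:=F_k$ and $w:=k+2$. Then
\[ \frac{\theta F}{F}=G-\rho,\qquad G:=\rho+\sum_{n\ge1}\sigma_{w-1}(n)q^n,\qquad \rho:=-\frac{B_w}{2w}, \]
where $B_w$ is the Bernoulli number, and $G$ is a modular form of weight $w$. By the theorems of von Staudt and Kummer, $v(\rho)=-1-v(2w)$ if $\ell-1$ divides $w$, and $\rho\in\Z_\ell$ otherwise. We use the sieve operator
\[ S_{B,M}\sum y_nq^n:=\sum_{n\equiv B\ (M)}y_nq^n, \]
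allowing $B\in\Z_\ell$ when $M$ is a power of $\ell$.

\subsection{Transformation under the diamond operators}
Let $T$ be a variable and put $X:=1+T$. For an invertible series $Y$ in $q$ define
\[ \Phi_Y(X):=\frac{Y(qX)}{Y(q)}. \]
This is a power series in $T$ with constant term $1$. Powers of such series with exponents in $\Z_\ell$ are defined by the binomial series. For $Y\in\F((q))^\times$ we have $\Phi_Y=1$ only if $Y$ is constant, because $X^n\ne1$ for $n\ne0$. We let $\dia t$ act on power series in $T$ through their coefficients.

For $f\in D$, the series $f(qX)=\sum_i\theta^if\cdot(\log X)^i/i!$ lies in $D[[T]]$. Since $\dia t\theta=t^2\theta\dia t$, it follows that for all $Y\in K^\times$
\begin{equation}\label{eq_inK}
\Phi_Y\in K[[T]]\qquad\text{and}\qquad \dia t\Phi_Y(X)=\Phi_{\dia tY}(X^{t^2}).
\end{equation}
The product $F$ transforms differently.

\begin{prop}\label{prop_transform}
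Let $\zeta\in\mu_N$ and $Y=F(\zeta q)$. Then $\Phi_Y\in D[[T]]$, and for $t\in\Z_\ell^\times$ we have
\[ \dia t\Phi_Y(X)=X^{d(t)}\,\Phi_Y(X^{t^2})^{t^k},\qquad d(t):=\rho(t^w-1)\in\Z_\ell . \]
\end{prop}
\begin{proof}
The series $G_\zeta:=G(\zeta q)$ is a modular form of weight $w$ on $\Gamma_1(N^2)$. With $u:=\log X$ we have
\[ \log\Phi_Y(X)=-\rho u+\sum_{i\ge1}\theta^{i-1}G_\zeta\,\frac{u^i}{i!}. \]
So the coefficients of $\Phi_Y$ are sums of quasimodular forms. They are integral because $Y\in1+qW[[q]]$. The form $\theta^{i-1}G_\zeta$ has weight $k+2i$, and hence
\[ \dia t\log\Phi_Y(X)=-\rho u+t^k\bigl(\log\Phi_Y(X^{t^2})+\rho t^2u\bigr). \]
Exponentiating gives the formula. Finally, $d(t)$ is the constant term of $\dia t(G-\rho)$, so it is integral.
\end{proof}

The next lemma translates this into a statement about progressions.

\begin{lem}\label{lem_sieve}
Let $e$ be a power of $\ell$, let $r\ge1$, and let $B\in\Z_\ell$.
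\begin{enumerate}
\item For $\zeta\in\mu_N$ there is $h_\zeta\in D$ with $S_{B,e}F(\zeta q)\equiv h_\zeta F(\zeta q)\pmod{\ell^r}$.
\item If $S_{B,e}F\equiv0\pmod{\ell^r}$, then for all $t\in\Z_\ell^\times$
\[ S_{b(t),e}\bigl(F^{t^k}\bigr)\equiv0\pmod{\ell^r}, \]
where $b(t):=t^{-2}(B-d(t))=t^{-2}(B+\rho)-\rho t^k$.
\end{enumerate}
\end{lem}
\begin{proof}
By Mahler's theorem, the characteristic function of $B+e\Z_\ell$ is congruent modulo $\ell^r$ to a finite sum $\sum m_i\binom xi$ with $m_i\in\Z$. Take $h_\zeta:=\sum m_i[T^i]\Phi_{F(\zeta q)}$. This proves (1).

Write $F^{t^k}=\sum y_nq^n$. Proposition \ref{prop_transform} gives $F^{t^k}\dia t\Phi_F=\sum y_nq^nX^{t^2n+d(t)}$. Therefore $F^{t^k}\dia th_1\equiv S_{b(t),e}(F^{t^k})\pmod{\ell^r}$. Under the hypothesis of (2) we have $h_1\in\ell^rD$, and so $\dia th_1\in\ell^rD$.
\end{proof}

\subsection{Removing the part of the modulus prime to $\ell$}
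We start with a version of a familiar lemma of differential algebra; compare \cite{kolchin}.

\begin{lem}\label{lem_kolchin}
Let $Y_1,\dots,Y_n\in\F((q))^\times$ satisfy $\Phi_{Y_i}\in K[[T]]$. If they are linearly dependent over $K$, then $Y_i/Y_j\in K$ for some $i\ne j$.
\end{lem}
\begin{proof}
Take a shortest relation $\sum Z_i=0$ with $Z_i\in K^\times Y_i$. By \eqref{eq_inK}, each $\Phi_{Z_i}$ lies in $K[[T]]$. Replacing $q$ by $qX$ gives $\sum\Phi_{Z_i}Z_i=0$. The coefficient of each power of $T$ in this equation is a relation over $K$, hence a multiple of the original one. So all the $\Phi_{Z_i}$ are equal, and the quotients $Z_i/Z_j$ are constant.
\end{proof}

\begin{prop}\label{prop_independent}
The reductions modulo $\ell$ of $1$ and of the series $F(\zeta q)$, $\zeta\in\mu_N$, are linearly independent over $K(q)$.
\end{prop}
\begin{proof}
Otherwise the series $q^i$ and $q^iF(\zeta q)$ are dependent over $K$. By Lemma \ref{lem_kolchin}, $K$ then contains an element $Y=q^iU$, where either $U=1$ and $i\ne0$, or $U=F(\zeta q)$, or $U=F(\zeta q)/F(\zeta'q)$ with $\zeta\ne\zeta'$. Choose $t\in\Z_\ell^\times$ of infinite order with $\dia tY=Y$. We compute $\dia t\Phi_Y$ once by Proposition \ref{prop_transform} and once by \eqref{eq_inK}, and obtain
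\[ X^{i+d}\,\Phi_U(X^{t^2})^{t^k}=X^{it^2}\,\Phi_U(X^{t^2}). \]
Here $d=d(t)$ if $U=F(\zeta q)$, and $d=0$ otherwise.

If $U=1$, this gives $i=it^2$, a contradiction. In the other cases, setting $q=0$ shows that the two powers of $X$ agree. Hence $\Phi_U^{t^k-1}=1$. The $\Z_\ell$-module $1+T\F[[q,T]]$ is torsion-free, so $\Phi_U=1$ and $U$ is constant. But the coefficient of $q$ in $U$ is $\zeta$ or $\zeta-\zeta'$, and neither vanishes in $\F$.
\end{proof}

\begin{prop}\label{prop_tame}
Let $M=Ne$, with $e$ a power of $\ell$ and $\ell\nmid N$. If $a_k(Mn+B)$ is eventually periodic modulo $\ell^r$, then $S_{B,e}F\equiv0\pmod{\ell^r}$.
\end{prop}
\begin{proof}
With $h_\zeta$ as in Lemma \ref{lem_sieve} we have
\[ S_{B,M}F=\frac1N\sum_{\zeta\in\mu_N}\zeta^{-B}S_{B,e}F(\zeta q)\equiv\frac1N\sum_{\zeta\in\mu_N}\zeta^{-B}h_\zeta F(\zeta q)\pmod{\ell^r}. \]
Suppose that $S_{B,e}F\equiv0\pmod{\ell^i}$ for some $0\le i<r$. Then every $h_\zeta$ lies in $\ell^iD$. Divide by $\ell^i$ and reduce modulo $\ell$. By periodicity the left side becomes a rational function of $q$. Proposition \ref{prop_independent} now shows that $h_1\in\ell^{i+1}D$, and the claim follows by induction on $i$.
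\end{proof}

\subsection{Lowering the power of $\ell$}
We first dispose of the primes at which $\rho$ is not integral.

\begin{prop}\label{prop_pole}
If $\ell-1$ divides $w$, then $S_{B,e}F\not\equiv0\pmod\ell$ for all $B$ and all powers $e$ of $\ell$.
\end{prop}
\begin{proof}
Take a counterexample with $e=\ell^j$ minimal, so that $j\ge1$. Put $t:=1+2e$. Then $v(t^w-1)=j+v(2w)$, and so $v(d(t))=j-1$. Modulo $\ell$, the series $F^{t^k-1}$ is an invertible series in $q^e$. Lemma \ref{lem_sieve} therefore gives $S_{B-d(t),e}F\equiv0$. Repeating this step, we reach every class modulo $e$ which is congruent to $B$ modulo $e/\ell$. This contradicts the minimality of $e$.
\end{proof}

For the other primes we use the following observation.

\begin{lem}\label{lem_descent}
Let $Y,U\in\F_\ell((q))$ with $U\notin\F_\ell((q^\ell))$, and let $e'$ be a power of $\ell$. If $S_{B,\ell e'}(YU^{se'})=0$ for $0\le s<\ell$, then $S_{B,e'}Y=0$.
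\end{lem}
\begin{proof}
We may take $B\in\Z$ and write $S_{B,e'}Y=q^BZ(q^{e'})$. Since $U^{e'}=U(q^{e'})$, the hypothesis says that $S_{0,\ell}(ZU^s)=0$ for $0\le s<\ell$. These $U^s$ form a basis of $\F_\ell((q))$ over $\F_\ell((q^\ell))$. Hence $S_{0,\ell}(ZV)=0$ for every $V\in\F_\ell((q))$, which forces $Z=0$.
\end{proof}

\begin{prop}\label{prop_wild}
Suppose that $S_{B,\ell^j}F\equiv0\pmod\ell$ with $j\ge v(k)+2$. Then $S_{B,\ell^{j-1}}F\equiv0\pmod\ell$.
\end{prop}
\begin{proof}
By Proposition \ref{prop_pole} we have $\ell\ge5$ and $\rho\in\Z_\ell$. Put
\[ \beta:=B+\rho,\qquad \nu:=\min(v(k),v(\beta)),\qquad e':=\ell^{j-1},\qquad k':=k/\ell^\nu, \]
and choose an integer $\gamma\equiv(2\beta+\rho k)/\ell^\nu\pmod\ell$. For $0\le s<\ell$ let $t:=1+s\ell^{j-1-\nu}$. Since $j-1-\nu\ge1$, we have
\[ t^k\equiv1+sk'e',\qquad b(t)\equiv B-s\gamma e'\pmod{\ell^j}. \]
With $U:=q^\gamma F^{k'}$, Lemma \ref{lem_sieve} thus gives $S_{B,\ell^j}(FU^{se'})\equiv0\pmod\ell$.

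Now $U=q^\gamma+k'q^{\gamma+1}+\cdots$. If $\ell\mid k'$, then $\nu=v(\beta)$ and so $\ell\nmid\gamma$. In either case $U$ is not a series in $q^\ell$ modulo $\ell$, and Lemma \ref{lem_descent} applies.
\end{proof}

\subsection{Behaviour at the supersingular points}
It remains to treat progressions of modulus $\ell$. Throughout this subsection we assume that $\ell\ge(k+1)(k+3)$. In particular $w<\ell-1$, and $G$ is $\ell$-integral.

Put $P_n:=(\theta+G)^n1$ and $\beta:=B+\rho$. Modulo $\ell$ we have $S_{B,\ell}=1-(\theta-B)^{\ell-1}$. Since $(\theta-B)(Fh)=F\cdot(\theta+G-\beta)h$ for every series $h$, the congruence $S_{B,\ell}F\equiv0\pmod\ell$ is equivalent to
\begin{equation}\label{eq_criterion}
\sum_{i=0}^{\ell-1}\beta^iP_{\ell-1-i}\equiv1\pmod\ell .
\end{equation}

We expand $P_n$ in powers of $c=E_2/12$. We have $\sum P_nu^n/n!=\exp L(u)$, where $L(u):=\sum_{i\ge1}\theta^{i-1}G\,u^i/i!$. Put $y:=(1-cu)^{-1}$. Formula \eqref{eq_serre} says that $L'(u)=y^w\sum_jG_j(uy)^j/j!$. As $uy=(y-1)/c$ and $du=dy/(cy^2)$, we get
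\[ L(u)=\sum_{j\ge0}G_jc^{-j-1}\lambda_j(y),\qquad \lambda_j(y):=\frac1{j!}\int_1^yx^k(x-1)^j\,dx . \]
Let $I_n$ be the linear functional on polynomials with $I_n(y^d)=(d)_n$. Then $n![u^n]y^d=c^nI_n(y^d)$, and for $n\ge1$ we obtain
\[ P_n=\sum_{a=1}^n\sum_{s=0}^{n-a}c^{n-a-s}P_{n,a,s}, \]
where
\begin{equation}\label{eq_Pnas}
P_{n,a,s}=\frac1{a!}\sum_{j_1+\dots+j_a=s}G_{j_1}\cdots G_{j_a}\,I_n(\lambda_{j_1}\cdots\lambda_{j_a}).
\end{equation}
Each $P_{n,a,s}$ is a modular form of weight $aw+2s$. It is $\ell$-integral, because $n![u^n]L^a/a!$ is a polynomial with integer coefficients in the $\theta^iG$.

For $n=\ell-1-i\ge1$ we call $\beta^ic^{n-a-s}P_{n,a,s}$ the \textit{term} $(i,a,s)$ of \eqref{eq_criterion}. It has weight $2n+ak$. Its value of $\delta$ is therefore at least
\begin{equation}\label{eq_delta}
i\,\frac{\ell+1}{\ell-1}+a\varepsilon+s,\qquad \varepsilon:=1-\frac k{\ell-1},
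\end{equation}
with equality if $\pi\nmid\beta^iP_{n,a,s}$ in $R$. Many terms vanish altogether.

\begin{lem}\label{lem_vanish}
If $i<k$, $s<\ell-k-1$ and $a(k+1)+s\le\ell$, then $P_{\ell-1-i,a,s}\equiv0\pmod\ell$.
\end{lem}
\begin{proof}
The polynomial $\lambda_{j_1}\cdots\lambda_{j_a}$ in \eqref{eq_Pnas} is $\ell$-integral, has degree $a(k+1)+s\le\ell$, and has no terms of degree $1,\dots,k$. For $n\ge\ell-k$ we have $(0)_n=0$, and $(d)_n$ contains the factor $\ell$ whenever $k+1\le d\le\ell$.
\end{proof}

\begin{prop}\label{prop_betanonzero}
If \eqref{eq_criterion} holds, then $\beta\equiv0\pmod\ell$.
\end{prop}
\begin{proof}
Suppose not. Then $\beta^{\ell-1}P_0$ cancels the right side of \eqref{eq_criterion}, so the terms $(i,a,s)$ have sum zero. The form $G$ is nonzero in $R$, and $E_{\ell-1}$ is squarefree of larger weight. We may therefore choose $\pi\nmid G$. By \eqref{eq_serre},
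\[ P_{\ell-1-k,1,0}=(k+2)(k+3)\cdots(\ell-1)\,G . \]
Thus the term $(k,1,0)$ has $\delta=k+1+\frac k{\ell-1}<k+2$. By \eqref{eq_delta}, every other term with $i\ge k$ has larger $\delta$. By Lemma \ref{lem_vanish}, a nonzero term with $i<k$ satisfies $s\ge\ell-k-1$ or $a(k+1)+s>\ell$. In both cases
\[ \delta\ge a\varepsilon+s\ge\frac{\ell-1-k}{k+1}\ge k+2 . \]
This contradicts Lemma \ref{lem_order}.
\end{proof}

For the remaining class we introduce, for $s\ge0$, the modular forms
\[ Q_s:=G^s\,[x^s]\Biggl(\,\sum_{j\ge0}\frac{k+1}{j!\,(k+1+j)}\,\frac{G_j}{G}\,x^j\Biggr)^{\frac{1-s}{k+1}}. \]
The form $Q_s$ lies in $\Q[E_4,E_6]$, has weight $s(w+2)$, and does not depend on $\ell$. It is $\ell$-integral if $s<\ell-k-1$.

\begin{prop}\label{prop_betazero}
Suppose that $s\equiv\ell+1\pmod{k+1}$ and $\ell\ge(k+1)(s+3)$, and that some irreducible factor $\pi$ of $E_{\ell-1}$ does not divide $GQ_s$ in $R$. Then $S_{B,\ell}F\not\equiv0\pmod\ell$ for all $B$.
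\end{prop}
\begin{proof}
Otherwise \eqref{eq_criterion} holds with $\beta\equiv0$, so the terms $(0,a',s')$ together with $-1$ have sum zero. Put $a:=(\ell+1-s)/(k+1)$. Our bounds on $\ell$ give $a+s<2\ell/3<\ell-k-1$.

The polynomials occurring in \eqref{eq_Pnas} for $P_{\ell-1,a,s}$ have degree $\ell+1$. As in Lemma \ref{lem_vanish}, only their leading terms contribute modulo $\ell$, and $(\ell+1)_{\ell-1}\equiv-1$. Since $a\equiv(1-s)/(k+1)\pmod\ell$, we find
\[ P_{\ell-1,a,s}\equiv-\frac1{a!}[x^s]\Biggl(\,\sum_{j=0}^s\frac{G_jx^j}{j!\,(k+1+j)}\Biggr)^a\equiv-\frac{G^{a-s}Q_s}{a!\,(k+1)^a}. \]
So the term $(0,a,s)$ has $\delta=a\varepsilon+s$.

We claim that every other nonzero summand of the same weight modulo $\ell-1$ has larger $\delta$. This is clear for $-1$, which has $\delta=\ell+1$, and for the terms with $s'\ge\ell-k-1$. For the remaining terms, Lemma \ref{lem_vanish} gives $s'\ge s+(a-a')(k+1)$, which settles the case $a'\le a$. If $a'>a$, the condition on the weights gives $a'-a\ge(\ell-1)/k$, and hence
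\[ \delta\ge a'\varepsilon\ge a\varepsilon+\frac{\ell-1-k}{k}>a\varepsilon+s . \]
This proves the claim, which contradicts Lemma \ref{lem_order}.
\end{proof}

To apply this we need enough nonzero forms $Q_s$.

\begin{lem}\label{lem_Q}
Every residue class modulo $k+1$ contains an integer $s\ge0$ with $Q_s\ne0$.
\end{lem}
\begin{proof}
We work over the complex numbers, with $q=e^{2\pi i\tau}$. Since $\rho\ne0$, the valence formula shows that $G$ has a zero $\tau_0$ in the upper half-plane, say of order $\mu\ge1$. Put $z:=2\pi i(\tau-\tau_0)$. By \eqref{eq_serre}, $z^jG_j/(j!\,G)$ tends to $\binom\mu j$ as $z\to0$. Hence $(-z)^sQ_s/G^s$ tends to
\[ \xi_s:=[x^s]\Bigl(\frac{f(x)}{x^{k+1}}\Bigr)^{\frac{1-s}{k+1}},\qquad f(x):=(k+1)\int_0^xu^k(1-u)^\mu\,du . \]
Let $x(y)=y+\cdots$ be the local solution of $f(x)=y^{k+1}$. Then $\xi_s$ is the residue of $y^{1-s}x^{-2}\,dx$ at $0$, and so
\[ \xi(y):=\sum_{s\ge0}\xi_sy^{s-2}=\frac{x'(y)}{x(y)^2}=\frac{(k+1)y^k}{x(y)^2f'(x(y))}. \]
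Suppose that $\xi_s=0$ for all $s\equiv s_0\pmod{k+1}$. Then
\begin{equation}\label{eq_branches}
\sum_{\omega^{k+1}=1}\omega^{2-s_0}\xi(\omega y)=0 .
\end{equation}
The only critical points of $f$ are $0$ and $1$. The functions $x(\omega y)$ therefore continue analytically along $0<y<y_0:=f(1)^{1/(k+1)}$. They trace disjoint arcs from $0$ to solutions of $f(x)=f(1)$. The arc for $\omega=1$ is the interval $(0,1)$. No other arc ends at $1$, since $f$ would then be real on a Jordan curve, hence constant by the maximum principle. So as $y\to y_0$, the summand with $\omega=1$ in \eqref{eq_branches} is unbounded and all the others are bounded. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_general}]
Part (1) follows from Propositions \ref{prop_tame} and \ref{prop_wild}, and part (2) from Propositions \ref{prop_tame} and \ref{prop_pole}.

For (3), choose in each class modulo $k+1$ the least $s$ with $Q_s\ne0$. These finitely many forms can be computed. For all $\ell$ beyond a computable bound, each $GQ_s$ is nonzero in $R$ and has weight less than $\ell-1$. It is then not divisible by the squarefree element $E_{\ell-1}$. After enlarging the bound, Proposition \ref{prop_betazero} applies and gives $S_{B,\ell}F\not\equiv0\pmod\ell$. Since $\ell\nmid k$, this contradicts (1).
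\end{proof}

\section{The product $F_2$}

We now prove Theorem \ref{thm_two}. Here $k=2$, $\rho=1/240$ and $G=E_4/240$. The recursion $na_2(n)=\sum_{j=1}^n\sigma_3(j)a_2(n-j)$ gives the following values.
\begin{center}
\begin{tabular}{c|ccccccc}
$n$&0&1&2&3&4&5&6\\ \hline
$a_2(n)$&1&1&5&14&40&101&266
\end{tabular}

\medskip
\begin{tabular}{c|cccccc}
$n$&7&8&9&10&11&12\\ \hline
$a_2(n)$&649&1593&3765&8813&20168&45649
\end{tabular}
\end{center}

\subsection{Congruences modulo primes}
The existence of the two congruences is a short computation.

\begin{prop}\label{prop_seven}
For all $n\ge0$ we have $a_2(7n+3)\equiv a_2(7n+6)\equiv0\pmod7$.
\end{prop}
\begin{proof}
We compute modulo $7$ and write $x:=E_4$. Then $E_6=1$ and $E_2=E_8=x^2$, so that $\theta x=(E_2E_4-E_6)/3=5(x^3-1)$. Moreover $\rho=4$ and $G=4x$. Hence $\theta^n(q^4F)=P_n\,q^4F$, where $P_0=1$ and $P_{n+1}=5(x^3-1)\frac{d}{dx}P_n+4xP_n$. We find
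\begin{align*}
P_1&=4x,\\
P_2&=6x^3+2x^2+1,\\
P_3&=6x^5+2x^4+x^3+x^2+5x,\\
P_4&=3x^7+x^6+2x^5+4x^4+3x^3+5x^2+4x+3,\\
P_5&=5x^7+4x^6+3x^5+5x^4+2x^3+6x^2+4x+1 .
\end{align*}
These satisfy $P_5+3P_4+2P_3-P_2-3P_1-2P_0=0$. So $q^4F$ is annihilated by $(\theta^3-1)(\theta+1)(\theta+2)$, and it contains no exponents congruent to $0$ or $3$ modulo $7$.
\end{proof}

\begin{prop}\label{prop_primes}
If $a_2(Mn+B)$ is eventually periodic modulo a prime $\ell$, then $\ell=7$, $7\mid M$, and $B\equiv3$ or $6\pmod7$.
\end{prop}
\begin{proof}
By Theorem \ref{thm_general} we have $\ell\ge7$, $\ell\mid M$ and $S_{B,\ell}F\equiv0\pmod\ell$.

Let $\ell\ge17$. We use Proposition \ref{prop_betazero}, with $s=0$ if $\ell\equiv2\pmod3$ and $s=2$ if $\ell\equiv1\pmod3$. We have $Q_0=1$. From $240G_1=-E_6/3$ and $240G_2=5E_4^2/36$ we get
\[ Q_2=\frac{G_1^2}{8}-\frac{GG_2}{10}=\frac{E_6^2-E_4^3}{72\cdot240^2}. \]
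This is an irreducible element of $R$ and a cusp form, so it is prime to $E_{\ell-1}$. Any factor $\pi$ of $E_{\ell-1}$ prime to $E_4$ therefore satisfies the hypothesis, and $\ell\ge17$ is impossible.

None of $a_2(0),\dots,a_2(12)$ is divisible by $13$. For $\ell=11$ the table leaves only $B\equiv7$. Then $\rho\equiv5$, and $t=5$ gives $b(t)\equiv0\pmod{11}$. This contradicts Lemma \ref{lem_sieve}, because $F^{25}$ has constant term $1$. For $\ell=7$ the table leaves only $B\equiv3$ and $B\equiv6$.
\end{proof}

\subsection{Congruences modulo $49$}
Unlike Ramanujan's congruences, these two do not lift to a higher power of the prime.

\begin{prop}\label{prop_49}
No sequence $a_2(Mn+B)$ is eventually periodic modulo $49$.
\end{prop}
\begin{proof}
Otherwise Proposition \ref{prop_tame} gives $S_{B,7^j}F\equiv0\pmod{49}$ for some $j$. Take the least such $j\ge2$ and put $e':=7^{j-1}$. By Proposition \ref{prop_primes}, $B\equiv B_0\pmod7$ with $B_0\in\{3,6\}$. Put $\gamma:=B_0+1$, so that $\gamma\equiv B+2\rho\pmod7$. Every number $1+ye'$ with $0\le y\le6$ is a square in $\Z_7^\times$. Lemma \ref{lem_sieve} therefore gives
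\begin{equation}\label{eq_49}
S_{B-y\gamma e',\,7^j}\bigl(F^{1+ye'}\bigr)\equiv0\pmod{49}\qquad(0\le y\le6).
\end{equation}

Suppose first that $j\ge3$. Then $F^{e'}\equiv F(q^{e'/7})^7\pmod{49}$ is a series in $q^7$. The series $H:=\frac17S_{B,7}F$ is integral, and \eqref{eq_49} says that $S_{B,7^j}(HU^{ye'})\equiv0\pmod7$ with $U:=q^\gamma F$. Lemma \ref{lem_descent} gives $S_{B,e'}F\equiv0\pmod{49}$, contrary to the choice of $j$.

Hence $j=2$, and we write $B\equiv B_0+7b\pmod{49}$ with $0\le b\le6$. Taking logarithms shows that $F^7\equiv F(q^7)(1+7\Lambda)\pmod{49}$, where
\[ \Lambda:=\sum_{7\nmid n}\frac{\sigma_3(n)}nq^n\equiv q+q^2+6q^4+4q^8+4q^9+4q^{11}+O(q^{14})\pmod7 . \]
Define $Z_0$ and $Z_1$ by $H=q^{B_0}Z_0(q^7)$ and $S_{B,7}(F\Lambda)=q^{B_0}Z_1(q^7)$. Then \eqref{eq_49} becomes
\begin{equation}\label{eq_Z}
S_{b-y\gamma,\,7}\bigl((Z_0+yZ_1)F^y\bigr)\equiv0\pmod7\qquad(0\le y\le6).
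\end{equation}

Let $B_0=3$, so that $\gamma=4$. By the table, $Z_0$ and $Z_1$ have constant terms $2$ and $6$ modulo $7$. Taking $y\equiv2b$ in \eqref{eq_Z} gives $2+12b\equiv0\pmod7$. Thus $b=1$ and $B\equiv10\pmod{49}$. But $a_2(10)=7\cdot1259$ is not divisible by $49$.

Let $B_0=6$, so that $\gamma\equiv0$. The table gives $Z_0\equiv3+O(q)$ and $Z_1\equiv3+O(q^2)$ modulo $7$, and $\log F=q+\frac92q^2+\cdots$. The coefficient of $q^b$ in $(Z_0+yZ_1)F^y$ is thus a polynomial in $y$ over $\F_7$ of degree $b+1$, with leading coefficient $3/b!$. By \eqref{eq_Z} it vanishes on $\F_7$. Hence $b=6$, and the polynomial is a constant multiple of $y^7-y$. However, its coefficient of $y^6$ is
\[ \frac3{6!}+3\cdot\frac{9/2}{4!}\equiv-2\pmod7 . \]
This is again a contradiction.
\end{proof}

In Theorem \ref{thm_two}, (1) trivially implies (2). Propositions \ref{prop_primes} and \ref{prop_49} show that (2) implies (3), and Proposition \ref{prop_seven} shows that (3) implies (1). This completes the proof.

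\begin{thebibliography}{99}
\bibitem{ahlgren} S. Ahlgren, \textit{Distribution of the partition function modulo composite integers $M$}, Math. Ann. \textbf{318} (2000), 795--803.
\bibitem{ab} S. Ahlgren and M. Boylan, \textit{Arithmetic properties of the partition function}, Invent. Math. \textbf{153} (2003), 487--502.
\bibitem{ak} S. Ahlgren and B. Kim, \textit{Mock theta functions and weakly holomorphic modular forms modulo $2$ and $3$}, Math. Proc. Cambridge Philos. Soc. \textbf{158} (2015), 111--129.
\bibitem{bo} K. Bringmann and K. Ono, \textit{Dyson's ranks and Maass forms}, Ann. of Math. \textbf{171} (2010), 419--449.
\bibitem{cardy} J. L. Cardy, \textit{Operator content and modular properties of higher-dimensional conformal field theories}, Nuclear Phys. B \textbf{366} (1991), 403--419.
\bibitem{hn} B. Heim and M. Neuhauser, \textit{Log-concavity of infinite product generating functions}, Res. Number Theory \textbf{8} (2022).
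\bibitem{katz1} N. M. Katz, \textit{Higher congruences between modular forms}, Ann. of Math. \textbf{101} (1975), 332--367.
\bibitem{katz2} N. M. Katz, \textit{$p$-adic interpolation of real analytic Eisenstein series}, Ann. of Math. \textbf{104} (1976), 459--571.
\bibitem{ko} I. Kiming and J. B. Olsson, \textit{Congruences like Ramanujan's for powers of the partition function}, Arch. Math. \textbf{59} (1992), 348--360.
\bibitem{kolchin} E. R. Kolchin, \textit{Algebraic groups and algebraic dependence}, Amer. J. Math. \textbf{90} (1968), 1151--1164.
\bibitem{meinardus} G. Meinardus, \textit{Asymptotische Aussagen \"uber Partitionen}, Math. Z. \textbf{59} (1954), 388--398.
\bibitem{ono} K. Ono, \textit{Distribution of the partition function modulo $m$}, Ann. of Math. \textbf{151} (2000), 293--307.
\bibitem{radu} C.-S. Radu, \textit{A proof of Subbarao's conjecture}, J. Reine Angew. Math. \textbf{672} (2012), 161--175.
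\bibitem{sd} H. P. F. Swinnerton-Dyer, \textit{On $\ell$-adic representations and congruences for coefficients of modular forms}, in: Modular functions of one variable III, Lecture Notes in Math. \textbf{350}, Springer, 1973, 1--55.
\bibitem{treneer} S. Treneer, \textit{Congruences for the coefficients of weakly holomorphic modular forms}, Proc. London Math. Soc. \textbf{93} (2006), 304--324.
\bibitem{zagier} D. Zagier, \textit{Elliptic modular forms and their applications}, in: The 1-2-3 of modular forms, Springer, 2008, 1--103.
\end{thebibliography}

\end{document}
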